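\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\EXPTIME}{\textnormal{\textsc{ExpTime}}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\Leak}{\textnormal{(Leak)}}
\newcommand{\Miss}{\textnormal{(Miss)}}

\begin{document}

\title{Deciding Explorability by Sorting States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automaton is explorable if a fixed finite number of runs, built while the input is being read, suffices to accept every word of its language. Hazard, Idir and Kuperberg proved that explorability is \EXPTIME-complete for automata on finite words and for parity automata up to index $[0,2]$. Both of their bounds rest on the solution of the population control problem. We give a short proof that uses only textbook results. For the upper bound, we let the opponent arrange the occupied states in a list at each round. A B\"uchi automaton whose state is a single position in this list then replaces the tracking-list automaton of population control. For the lower bound, we give one direct reduction, which also applies to countably many runs.
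\end{abstract}

\maketitle

\section{Introduction}

A non-deterministic automaton may need to know the future of its input in order to choose its transitions. History-deterministic automata~\cite{HP06} are those that never need this knowledge. Explorable automata, introduced by Hazard and Kuperberg~\cite{HK23}, can make up for it by following several runs at once: a player moves $k$ tokens while an opponent spells a word, and one of the tokens must accept whenever the word is in the language. For a given $k$, this is a game on a finite arena. The difficulty is to decide whether \emph{some} $k$ works.

The purpose of this paper is to give a simpler proof of the main theorem of Hazard, Idir and Kuperberg.

\begin{thm}[\cite{HIK26}]\label{thm:main}
The explorability problem is \EXPTIME-complete for NFAs, and for safety, reachability, B\"uchi, coB\"uchi and $[0,2]$-automata.
\end{thm}

The known algorithm forgets how many tokens there are, and records only the transitions they use. One must then prevent the token player from cheating by drawing forever on a set of states that is never refilled. A non-deterministic automaton can detect this by guessing the set, but it has exponentially many states, and determinizing it costs a second exponential. To avoid this, Bertrand, Dewaskar, Genest, Gimbert and Godbole~\cite[Sec.~4]{BDGGG19} designed a special deterministic parity automaton, whose states are ``tracking lists'' of binary relations. This automaton is imported in~\cite{HIK26}.

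Our observation is that very few sets need to be watched: those made of the $i$ least populated states, for some $i$. The abstract game does not know which states these are, so we let the opponent order the states as he likes. It then suffices to guess the number $i$.

\smallskip
\textbf{Summary of the contributions.}
We prove both bounds of Theorem~\ref{thm:main} from three classical results: determinization of B\"uchi automata, the solution of parity games, and the equality of \EXPTIME{} with alternating polynomial space. No result of~\cite{BDGGG19,HK23,HIK26} is assumed. The proof shows that $2^{2^{O(n\log n)}}$ tokens suffice for an explorable automaton of these types with $n$ states. The same bound follows for population control, where~\cite{BDGGG19} obtains $2^{2^{O(n^4)}}$. Our reduction also gives the hardness of $\omega$-explorability, which has a separate construction in~\cite{HIK26}, so we recover the other completeness theorem of that paper in a few lines.

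\smallskip
\textbf{Related works.}
Theorem~\ref{thm:main} was proved up to the B\"uchi condition in~\cite{HK23}, and in full in~\cite{HIK26}. Both proofs adapt the capacity game of~\cite{BDGGG19}. This game and its deterministic automaton have also been used recently for HyperLTL~\cite{Mit26}.

We keep several ideas from these works. Playing sets of transitions, pumping a finite-memory strategy, splitting tokens evenly and counting them backwards in time all come from~\cite{BDGGG19}. Our reservoirs are complements of some of their accumulators. The challenger, which handles the $[0,2]$ condition, comes from~\cite{HIK26}. What is new in the algorithm is the sorting move, together with the proof that initial segments of the order are enough (Lemma~\ref{lem:split}). Sorting a vector and following sums of its smallest entries is a known device in the study of consensus dynamics, see~\cite{HT13}.

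For the lower bound, restarting an alternating machine and setting aside the tokens whose choices were ignored is the plan of~\cite{BDGGG19}, and attacking tokens one at a time is that of~\cite{HIK26}. We shorten their constructions by making each token both check a part of the computation and choose the universal moves. The checks are made by deterministic automata, as in Kozen's lower bound for intersection non-emptiness~\cite{Koz77}.

\section{Explorable automata}

\subsection{Automata}
We write $[i,j]$ for $\{i,\dots,j\}$. An automaton $\A$ has an alphabet $\Sigma$, a set of states $Q$, an initial state $q_0$ and a set of transitions $\Delta\subseteq Q\times\Sigma\times Q$. The transition $(p,a,q)$ has \emph{source} $p$ and \emph{target} $q$. Automata are complete: each state has a transition on each letter. A \emph{sink} is a state whose transitions are all loops.

An NFA reads finite words and has a set of accepting states. On infinite words, the safety, reachability, B\"uchi and coB\"uchi conditions are given by a set $F\subseteq\Delta$. They require respectively that all, at least one, infinitely many, or all but finitely many transitions of the run be in $F$. In a parity automaton each transition has a rank, and a run is accepting if the largest rank seen infinitely often is even. An \emph{$[i,j]$-automaton} has its ranks in $[i,j]$. Thus B\"uchi automata are $[1,2]$-automata and coB\"uchi automata are $[0,1]$-automata. The language $L(\A)$ consists of the words having an accepting run.

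\begin{fact}[\cite{Saf88,Pit07}]\label{fact:det}
A B\"uchi automaton with $m$ states can be turned into an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ ranks, in time polynomial in $2^{m\log m}$ and in the size of the alphabet.
\end{fact}

\subsection{Games}
We use the standard notions of two-player games on finite graphs. A strategy is \emph{positional} if its moves depend only on the current vertex.

\begin{fact}[\cite{EJ91,Zie98}]\label{fact:parity}
In a parity game with $v$ vertices and $d$ ranks, one of the players has a positional winning strategy, and the winner can be computed in time $v^{O(d)}$.
\end{fact}

An alternating Turing machine accepts its input if the player $\exists$, who chooses the transitions in existential states, can force a visit to an accepting state against the player $\forall$, who chooses them in universal states.

\begin{fact}[\cite{CKS81}]\label{fact:atm}
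\EXPTIME{} is the class of languages accepted by alternating Turing machines in polynomial space.
\end{fact}

\subsection{Explorability}\label{sec:explo}

\begin{defi}[Explorability~\cite{HK23}]
The \emph{$k$-explorability game} on $\A$ starts with $k$ tokens in $q_0$. In each round, Spoiler chooses a letter, then Determinizer moves each token along a transition labelled by this letter. On infinite words, Determinizer wins if the word played is outside $L(\A)$ or some token follows an accepting run. For an NFA, he wins if some token is in an accepting state whenever the word played so far is in $L(\A)$.

The automaton is \emph{$k$-explorable} if Determinizer has a winning strategy, and \emph{explorable} if this holds for some $k\in\N$. It is \emph{$\omega$-explorable} if he wins the same game with tokens indexed by $\N$. The \emph{explorability problem} asks whether a given automaton is explorable.
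\end{defi}

For upper bounds, we can turn safety automata, reachability automata and NFAs into coB\"uchi automata. Add a sink $\top$ with loops of rank $0$ and a sink $\bot$ with loops of rank $1$, and proceed as follows.
\begin{itemize}
\item Safety: give rank $0$ to the original transitions, and redirect those outside $F$ to $\bot$.
\item Reachability: give them rank $1$, and redirect those in $F$ to $\top$.
\item NFA: give them rank $1$, and add a letter $\$$ leading from the accepting states to $\top$ and from the other original states to $\bot$.
\end{itemize}
This does not change the winner, for any number of tokens. In the first two cases, a token enters a new sink exactly when a transition settles the acceptance of its run. In the third, Determinizer wins a play starting with $u\$$, where $u\in\Sigma^*$, exactly when $u\notin L(\A)$ or some token is in an accepting state after $u$.

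\section{Complexity of the explorability problem}

We prove the lower bound of Theorem~\ref{thm:main} in Section~\ref{sec:hard} and the upper bound in Section~\ref{sec:algo}. The two proofs are independent.

\subsection{\EXPTIME-hardness}\label{sec:hard}

\begin{thm}\label{thm:hard}
The explorability problem is \EXPTIME-hard for each class of automata in Theorem~\ref{thm:main}.
\end{thm}

We first put alternating machines in a convenient form. An \emph{intersection game} is given by an alphabet $\Gamma$, partitioned into non-empty sets $\Gamma_0$ and $\Gamma_1$, and by complete deterministic automata $\D_1,\dots,\D_m$ on finite words over $\Gamma$, not all accepting the empty word. In each round, $\forall$ chooses a bit $b$, then $\exists$ chooses a letter of $\Gamma_b$. Player $\exists$ wins if at some point the word played is accepted by all the $\D_i$. This is a reachability game, so one of the players has a winning strategy.

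\begin{lem}\label{lem:inter}
Deciding the winner of an intersection game is \EXPTIME-hard.
\end{lem}

\begin{proof}
We use Fact~\ref{fact:atm}. Let $\M$ be an alternating machine that stays within the cells $[1,s]$ on input $w$, with $s$ polynomial in $|w|$. We may assume that its initial state is not accepting, and that each universal state has exactly two transitions for each tape symbol, numbered $0$ and $1$. Let $\Gamma_b$ consist of the triples $(b,\theta,h)$, where $\theta$ is a transition of $\M$ and $h\in[1,s]$.

One automaton maintains the state and the head position of $\M$. On $(b,\theta,h)$, it checks that $\theta$ starts in this state, that $h$ is this position, and that $\theta$ has number $b$ if the state is universal. It accepts when the state of $\M$ is accepting. For each cell $j$, another automaton maintains the content of that cell, and checks that $\theta$ reads this content whenever $h=j$. It accepts as long as no check has failed. In all the automata, a failed check leads to a rejecting sink.

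A word is accepted by all of them exactly when it describes a computation on $w$ that ends in an accepting state and obeys the bits of $\forall$ in universal states. So $\exists$ wins if and only if $\M$ accepts $w$.
\end{proof}

Given an intersection game, we build in polynomial time an automaton $\A$ over $\Gamma\uplus\{\#\}$. Take the state sets of the $\D_i$ to be disjoint. Write $\iota_i$ for the initial state of $\D_i$, and $p\cdot\gamma$ for the successor of a state $p$ on a letter $\gamma$. The states of $\A$ are the initial state $\wait$, two sinks $\top$ and $\bot$, and the pairs $(p,b)$ where $p$ is a state of some $\D_i$ and $b$ is a bit. A token in $(p,b)$ simulates $\D_i$ and proposes $b$ as the next move of $\forall$. The transitions outside the sinks are:
\[
\begin{array}{rcll}
\wait & \xrightarrow{\ \gamma\ } & \wait & \text{for }\gamma\in\Gamma,\\
\wait & \xrightarrow{\ \#\ } & (\iota_i,b) & \text{for }i\in[1,m]\text{ and }b\in\{0,1\},\\
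(p,b) & \xrightarrow{\ \gamma\ } & (p\cdot\gamma,b') & \text{for }\gamma\in\Gamma_b\text{ and }b'\in\{0,1\},\\
(p,b) & \xrightarrow{\ \gamma\ } & \wait & \text{for }\gamma\in\Gamma_{1-b},\\
(p,b) & \xrightarrow{\ \#\ } & \bot & \text{if $p$ is accepting},\\
(p,b) & \xrightarrow{\ \#\ } & \top & \text{if $p$ is not accepting}.
\end{array}
\]

\begin{lem}\label{lem:gap}\leavevmode
\begin{enumerate}
\item If $\forall$ wins the intersection game, then Determinizer can move $m$ tokens in $\A$ so that one of them never reaches $\bot$.
\item If $\exists$ wins, then against finitely or countably many tokens, Spoiler can bring each token to $\bot$ while playing an infinite word that has a run avoiding $\bot$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) When $\#$ is played with all tokens in $\wait$, Determinizer starts a new play of the intersection game and sends token $i$ into $\D_i$. At each step of this play, all tokens propose the bit given by the winning strategy of $\forall$. If Spoiler plays a letter of $\Gamma$ that disagrees with this bit, all tokens return to $\wait$. If he plays $\#$ before that, some $\D_i$ rejects the word read since the previous $\#$, and token $i$ reaches $\top$. If this last event never occurs, no token reaches $\bot$.

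(2) Spoiler plays a word $\#u_1\#u_2\#\cdots$ with $u_j\in\Gamma^*$, ensuring that just after each $\#$, every token is in $\bot$ or in a state $(\iota_i,b)$. This holds after the first $\#$. To produce $u_j$, he selects the token of least index outside $\bot$ and treats its bits as the moves of $\forall$. (If no token is left, he uses arbitrary bits.) He answers with the winning strategy of $\exists$, until the resulting word $u_j$ is accepted by all the $\D_i$. Every token is now in $\bot$, in $\wait$, or in a state $(p,b)$ with $p$ accepting, and the selected token is of the last kind. So the next $\#$ sends it to $\bot$ and restores the invariant. In this way each token eventually reaches $\bot$.

Each $u_j$ is non-empty. Consider a run that, on each $\#$, chooses the bit that disagrees with the next letter. It returns to $\wait$ on that letter, so it avoids $\bot$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
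Let $F$ be the set of transitions whose target is not $\bot$. Under the safety, B\"uchi or coB\"uchi condition, a run is accepting exactly when it avoids $\bot$. By Lemma~\ref{lem:gap}, $\A$ is $m$-explorable if $\forall$ wins, and is neither explorable nor $\omega$-explorable otherwise. This covers $[0,2]$-automata as well.

For NFAs, make all states other than $\bot$ accepting. For reachability, add a letter $\$$ that loops on every state, and let $F$ consist of these loops except the one on $\bot$. In both cases Determinizer wins by~(1) if $\forall$ wins, ignoring the letters $\$$. Otherwise Spoiler uses~(2) to bring any $k$ tokens to $\bot$ with a finite word $u$ that has a run avoiding $\bot$. He wins with $u$ in the NFA, and with $u\$^\omega$ in the reachability automaton. Lemma~\ref{lem:inter} concludes the proof.
\end{proof}

\begin{rem}
The alphabet can be made binary. Map the binary blocks of a suitable logarithmic length onto the letters. Let each state memorize a block deterministically, and take a transition for the corresponding letter on the last bit. The automaton remains of polynomial size, and the strategies above apply block by block.
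\end{rem}

\subsection{\EXPTIME{} algorithm for $[0,2]$-automata}\label{sec:algo}

By Section~\ref{sec:explo}, the next statement completes the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:algo}
The explorability problem for $[0,2]$-automata is in \EXPTIME. Moreover, an explorable $[0,2]$-automaton with $n$ states is $k$-explorable for some $k\le 2^{2^{O(n\log n)}}$.
\end{thm}

Fix a $[0,2]$-automaton $\A$ with $n$ states. We define a game without tokens, check that it can be solved in exponential time, and prove that Determinizer wins it exactly when $\A$ is explorable. In this game he announces the transitions that his tokens would use. He also points to a state, the \emph{challenger}, holding a token that he hopes will see only rank $0$ from now on.

\begin{defi}[Sorting game]
A position is a pair $(\lambda,c)$, where $\lambda$ is a list of distinct states and $c$ is a state of $\lambda$. Initially $\lambda_0=(q_0)$ and $c_0=q_0$. Round $t\ge1$ leads from $(\lambda_{t-1},c_{t-1})$ to $(\lambda_t,c_t)$ as follows.
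\begin{itemize}
\item Spoiler chooses a letter $a_t$.
\item Determinizer chooses a set $E_t$ of $a_t$-transitions whose sources are exactly the states of $\lambda_{t-1}$, and a state $c_t$ among the targets of $E_t$.
\item Spoiler arranges the targets of $E_t$ in a list $\lambda_t$, in any order.
\end{itemize}
Round $t$ is an \emph{elimination} unless $(c_{t-1},a_t,c_t)$ belongs to $E_t$ and has rank $0$.

A \emph{reservoir} of a finite or infinite play is a sequence $U_0,U_1,\dots$, where $U_t$ is the set of states in a non-empty prefix of $\lambda_t$, such that every transition of $E_t$ with target in $U_t$ has its source in $U_{t-1}$. It \emph{leaks} at round $t$ if some transition of $E_t$ has its source in $U_{t-1}$ and its target outside $U_t$.

Spoiler wins an infinite play if at least one of the following holds.
\begin{description}
\item[\Leak] Some reservoir leaks at infinitely many rounds.
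\item[\Miss] The word $a_1a_2\cdots$ is in $L(\A)$, only finitely many $E_t$ contain a transition of rank $2$, and there are infinitely many eliminations.
\end{description}
\end{defi}

\begin{exa}
Consider an automaton over $\{a,b\}$ that must predict its next letter. It has states $p_a$ (initial), $p_b$ and a sink $\bot$. From $p_x$, the letter $x$ leads to both $p_a$ and $p_b$, and the other letter leads to $\bot$. The loops on $\bot$ have rank $1$ and the other transitions have rank $0$, so every word starting with $a$ is accepted. Spoiler starts with $a$ and always lists $\bot$ last. If Determinizer keeps both $p_a$ and $p_b$ in the list from then on, these two states form a reservoir that leaks at every later round. If he omits one, Spoiler can reduce the list to $(\bot)$, and \Miss{} holds.
\end{exa}

\begin{lem}\label{lem:solve}
The sorting game can be solved in time exponential in the size of $\A$.
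\end{lem}

\begin{proof}
Describe round $t$ by the letter $(\lambda_{t-1},c_{t-1},a_t,E_t,\lambda_t,c_t)$, from an alphabet of size $|\Sigma|2^{O(n^2)}$. A prefix of a list is determined by its length. Hence \Leak{} is recognized by a B\"uchi automaton with states $[1,n]$: it starts in $1$, guesses $|U_t|$ at round $t$, checks the reservoir constraint, and takes an accepting transition at each leak. Condition \Miss{} is the intersection of $L(\A)$, which has a B\"uchi automaton with $O(n)$ states, with a condition recognized by a B\"uchi automaton with two states. So the plays won by Spoiler are recognized by a B\"uchi automaton with $O(n)$ states.

Let $\D$ be its determinization, given by Fact~\ref{fact:det}. Running $\D$ along the play turns the sorting game into a parity game with $O(n)$ ranks and $|\Sigma|2^{O(n^2)}$ vertices, counting those inside a round. By Fact~\ref{fact:parity}, it can be solved in time $|\Sigma|^{O(n)}2^{O(n^3)}$.
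\end{proof}

\begin{lem}\label{lem:project}
If $\A$ is explorable, then Determinizer wins the sorting game.
\end{lem}

\begin{proof}
Determinizer simulates a winning strategy with $k$ tokens, and plays as $E_t$ the set of transitions they take. No token can enter a reservoir, and at least one leaves it at each leak. So a reservoir leaks at most $k$ times, and \Leak{} fails.

He also keeps a mark on one token. Whenever the marked token takes a transition of non-zero rank, the mark passes to the next token in cyclic order. He plays as $c_t$ the state of the token that holds the mark at the end of round $t$. If there are infinitely many eliminations, the mark is passed infinitely often, so every token sees non-zero ranks infinitely often. If moreover only finitely many $E_t$ contain rank $2$, all tokens reject. Since the simulated strategy is winning, the word is then outside $L(\A)$. So \Miss{} fails too.
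\end{proof}

For the converse, assume that Determinizer wins the sorting game. Let $\tau$ be a positional winning strategy in the parity game of Lemma~\ref{lem:solve}. Call \emph{configuration} a position $(\lambda,c)$ together with a state of $\D$. The answer of $\tau$ to a letter depends only on this letter and on the configuration at the start of the round. There are $N=2^{O(n\log n)}$ configurations. We set
\[
B=nN\qquad\text{and}\qquad k=n\,(2n^2)^B .
\]
Below, \emph{time $t$} means the end of round $t$, and time $0$ is the start of the play.

\begin{lem}\label{lem:pump}
In a finite play consistent with $\tau$, every reservoir leaks fewer than $B$ times.
\end{lem}

\begin{proof}
Otherwise, consider time $0$ and the times of the first $B$ leaks. Two of these $nN+1$ times, say $r<s$, have the same configuration and satisfy $|U_r|=|U_s|$, so that $U_r=U_s$. After time $s$, let Spoiler repeat forever his letters and lists of rounds $r+1,\dots,s$. Then $\tau$ repeats its answers, and repeating $U_{r+1},\dots,U_s$ gives a reservoir with infinitely many leaks. This contradicts the fact that $\tau$ is winning.
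\end{proof}

We now reach the step where the order is used. Enlarging a set of states to the shortest prefix containing it multiplies its number of tokens by at most $n$, provided the list is sorted by number of tokens.

\begin{lem}\label{lem:split}
With $k$ tokens, Determinizer can answer the letters of Spoiler while building a play of the sorting game consistent with $\tau$, in which $E_t$ is exactly the set of transitions taken by the tokens at round $t$.
\end{lem}

\begin{proof}
On the letter $a_t$, Determinizer obtains $E_t$ and $c_t$ from $\tau$. He divides the tokens of each state as evenly as possible among the transitions of $E_t$ leaving that state. He then makes the sorting move on behalf of Spoiler: $\lambda_t$ lists the targets of $E_t$ by \emph{non-decreasing number of tokens}.

We show by induction on $t$ that every state of $\lambda_t$ holds at least $n$ tokens at time $t$. This is true for $t=0$. Let $t\geq1$, and suppose it is true at all earlier times. A state with $x\ge n$ tokens sends at least $\lfloor x/n\rfloor\ge x/(2n)$ of them along each of its chosen transitions, as there are at most $n$ of these. So for $1\le s\le t$,
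\begin{equation}\label{eq:share}
\text{each transition of $E_s$ carries at least a fraction $\tfrac1{2n}$ of the tokens of its source.}
\end{equation}

Let $U_t$ consist of the first state of $\lambda_t$. For $s=t,\dots,1$, let $U_{s-1}$ be the shortest prefix of $\lambda_{s-1}$ containing the sources of all transitions of $E_s$ into $U_s$. It is non-empty, because each state of $\lambda_s$ is a target of $E_s$. By construction, $U_0,\dots,U_t$ is a reservoir. Let $y_s$ be the number of tokens in $U_s$ at time $s$, so that $y_0=k$.

If there is no leak at round $s$, then $y_s=y_{s-1}$. If there is one, consider the last state $p$ of the prefix $U_{s-1}$. Since the list is sorted, $p$ holds at least $y_{s-1}/n$ tokens. Since the prefix is shortest, $E_s$ has a transition from $p$ into $U_s$. By~\eqref{eq:share}, we get $y_s\ge y_{s-1}/(2n^2)$. Lemma~\ref{lem:pump} now gives
\[
y_t\ \ge\ k/(2n^2)^B\ =\ n .
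\]
The least populated state of $\lambda_t$ thus holds at least $n$ tokens, which completes the induction. In particular, every transition of every $E_t$ is taken by some token.
\end{proof}

\begin{lem}\label{lem:lift}
If Determinizer wins the sorting game, then $\A$ is $k$-explorable.
\end{lem}

\begin{proof}
Determinizer plays as in Lemma~\ref{lem:split}. That strategy prescribes how many tokens take each transition, and leaves him free to choose which ones. He uses this freedom to keep a marked token in $c_t$. If round $t$ is not an elimination, he includes the marked token among those taking $(c_{t-1},a_t,c_t)$. If it is, he transfers the mark to any token arriving in $c_t$.

Suppose that the word played is in $L(\A)$. As $\tau$ is winning, \Miss{} fails, which leaves two cases. If infinitely many $E_t$ contain a transition of rank $2$, then one of the $k$ tokens sees rank $2$ infinitely often. If there are finitely many eliminations, then the mark eventually stays on one token, which sees only rank $0$ from then on. In both cases some token accepts.
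\end{proof}

Theorem~\ref{thm:algo} follows from Lemmas~\ref{lem:solve}, \ref{lem:project} and~\ref{lem:lift}, since $k=2^{2^{O(n\log n)}}$.

\begin{rem}
The population control problem~\cite{BDGGG19} asks whether Spoiler can gather all tokens in a given state $f$, whatever their finite number. Replace \Miss{} by the condition that $\lambda_t=(f)$ for some $t$. In Lemmas~\ref{lem:project} and~\ref{lem:split}, the listed states are exactly the occupied ones. So the same proof solves this problem in \EXPTIME, and shows that if Spoiler fails against some number of tokens, he already fails against $2^{2^{O(n\log n)}}$ of them.
\end{rem}

\section{The case of countably many tokens}

The second completeness theorem of~\cite{HIK26} needs no further construction.

\begin{thm}[\cite{HK23,HIK26}]
Deciding $\omega$-explorability is \EXPTIME-complete for safety automata and for coB\"uchi automata.
\end{thm}

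\begin{proof}
The safety automaton in the proof of Theorem~\ref{thm:hard} is $\omega$-explorable exactly when $\forall$ wins the intersection game. This gives hardness for both conditions.

For the upper bound, let $\A$ be a $[0,1]$-automaton, and remove \Leak{} from the sorting game. What remains is essentially the elimination game of~\cite{HIK26}, and it is solved as in Lemma~\ref{lem:solve}. If $\A$ is $\omega$-explorable, Determinizer wins this game as in Lemma~\ref{lem:project}, passing the mark along a sequence in which every token occurs infinitely often. Conversely, he can follow a winning strategy of this game with countably many tokens, by sending infinitely many of them along each transition of $E_t$. He handles the mark as in Lemma~\ref{lem:lift}. There is no rank $2$, so on a word of $L(\A)$ there are finitely many eliminations, and the last marked token accepts.
\end{proof}

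\section*{Conclusion}

Once Spoiler is allowed to order the states, explorability up to index $[0,2]$ becomes a game whose winning condition has a B\"uchi automaton with linearly many states, and the standard algorithm for such games runs in exponential time. Lemmas~\ref{lem:pump} and~\ref{lem:split} do not depend on the acceptance condition. The restriction to $[0,2]$ is needed only to express, through \Miss, that no token accepts. Our argument does not settle the case of index $[1,3]$, which is left open in~\cite{HIK26}.

\end{document}
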